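# The sequential topology without the countable chain condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sequential topology $\tau_s$ on an arbitrary $\sigma$-complete Boolean algebra is Hausdorff if and only if Maharam submeasures separate points. More precisely, the regular open sets of $\tau_s$ generate the topology of Maharam submeasures. A complete Hausdorff algebra is a product of Maharam algebras provided that no antichain has sequential cardinality, and this bound is optimal. The product of submeasures used to prove optimality also answers a question of Keisler and Tarski: consistently, the least sequential cardinal is not real-valued measurable.

## 1. Introduction

This paper concerns the Hausdorff axiom for the sequential topology on Boolean algebras that need not satisfy any chain condition. We begin with the terminology and the earlier results.

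Let $B$ be a $\sigma$-complete Boolean algebra. A *Maharam submeasure* on $B$ is a monotone subadditive function $\mu:B\to[0,\infty)$ such that $\mu(a_n)\to0$ whenever $a_n$ decreases to $\mathbf 0$. It may vanish on nonzero elements. If $B$ carries a strictly positive one, it is a *Maharam algebra*, and is then ccc and complete.

Maharam [Ma] proved that the Maharam algebras are those with a metrizable sequential topology $\tau_s$. Balcar, Główczyński and Jech [BGJ] improved this: a complete algebra is a Maharam algebra if and only if it is ccc and $\tau_s$ is Hausdorff. Balcar, Jech and Pazák [BJP] decomposed every complete ccc algebra into a Maharam algebra and a factor in which all nonempty open sets are dense. The characterizations in [To], [Ve] and [Je] likewise concern ccc algebras. Without ccc, Balcar and Hušek [BH], following Plebanek [Pl], obtained a nonzero Maharam submeasure from a nonconstant continuous real function. That hypothesis is a priori much stronger than the existence of two disjoint open sets.

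Our main result removes the chain condition and needs only $\sigma$-completeness. *Every $\tau_s$-open set has the same closure in $\tau_s$ as in the topology of Maharam submeasures* (Theorem 4.1). Hence *$\tau_s$ is Hausdorff if and only if every nonzero element is positive for some Maharam submeasure* (Theorem 4.2).

One would like to conclude that a complete Hausdorff algebra is a product of Maharam algebras. We determine exactly how far this holds. A cardinal $\kappa$ is *sequential* if some real function on $P(\kappa)$ is continuous in $\tau_s$ but not in the product topology. By [BGJ, Theorem 6.2], this happens if and only if $P(\kappa)$ carries a nonzero Maharam submeasure vanishing on singletons. We prove that *every complete Hausdorff algebra whose antichains have size at most $\kappa$ is a product of Maharam algebras if and only if $\kappa$ is not sequential* (Theorems 6.1 and 6.2). For measurable $\kappa$, Prikry forcing is a counterexample [BGJ, 4.5].

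An arbitrary sequential cardinal requires an infinite product of Maharam submeasures. We construct one in Section 5, building on the work of Roberts [Ro], Farah [Fa] and Talagrand [Ta]. It has a second application. Keisler and Tarski [KT] asked whether the least sequential cardinal is real-valued measurable. By [BGJ], a positive solution of Maharam's Control Measure Problem would have implied that it is. Talagrand solved that problem negatively, which to our knowledge left the question open. Theorem 6.3 shows that, relative to a measurable cardinal, the answer is consistently no.

## 2. Sequential topology

In Sections 2–4, $B$ is a $\sigma$-complete Boolean algebra. We write $x_n\to x$ if $\overline{\lim}\,x_n=\underline{\lim}\,x_n=x$. Let $u(A)$ be the set of limits of sequences in $A$. A set $A$ is closed in the *sequential topology* $\tau_s$ if $u(A)\subseteq A$. Topological terms, and the closure $cl$, refer to $\tau_s$ unless we say otherwise.

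Disjoint sequences converge to $\mathbf 0$, and $\overline{\lim}\,(x_n\vee y_n)=\overline{\lim}\,x_n\vee\overline{\lim}\,y_n$. The Boolean operations preserve convergence of sequences, so they are continuous in each variable separately. In particular, the translations $x\mapsto x\vartriangle a$ are homeomorphisms. For $U,V\subseteq B$ let $U\vee V=\{x\vee y:x\in U,\ y\in V\}$.

A Maharam submeasure $\mu$ is countably subadditive, and $x_n\to x$ implies $\mu(x_n\vartriangle x)\to0$. Thus $\mu$ is *exhaustive*, that is, it tends to $0$ on disjoint sequences. Every antichain therefore has only countably many elements of positive submeasure.

**Definition 2.1.** The *submeasure topology* $\tau_m$ on $B$ is given by the pseudometrics $\mu(x\vartriangle y)$, where $\mu$ ranges over all Maharam submeasures. We denote its closure by $cl_m$.

Sums and positive multiples of Maharam submeasures are Maharam submeasures, so the sets $\{x:\mu(x)<1\}$ form a $\tau_m$-base at $\mathbf 0$. The topology $\tau_m$ is translation invariant and regular (though possibly not $T_1$), and $\tau_m\subseteq\tau_s$.

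## 3. Downward closed neighborhoods

Let $\mathcal N_0^d$ be the family of downward closed open sets containing $\mathbf 0$. These are the nonempty open sets of the "left topology" of [KP]. We do not assume that they form a base at $\mathbf 0$.

**Lemma 3.1.** *If $U\in\mathcal N_0^d$, then $cl(U)$ is downward closed and $cl(U)\subseteq U\vee U$.*

*Proof.* The continuous map $x\mapsto x\wedge y$ sends $U$ into $U$, and hence $cl(U)$ into $cl(U)$. If $x\in cl(U)$, then $x\vartriangle U$ meets $U$. So $x=v\vartriangle w$ with $v,w\in U$, and $x=(x\wedge v)\vee(x\wedge w)$. ∎

The next lemma strengthens [BGJ, Lemma 4.11] and uses the same fusion.

**Lemma 3.2.** *For every $U\in\mathcal N_0^d$ there is a $V\in\mathcal N_0^d$ with $V\vee V\vee V\vee V\subseteq cl(U)$.*

*Proof.* Suppose not, and let $V_0=B$. Given $V_n\in\mathcal N_0^d$, choose $x_n^1,\dots,x_n^4\in V_n$ whose join $z_n$ is not in $cl(U)$. Let
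$$V_{n+1}=\{v:\ x_n^i\vee v\in V_n\ \text{for } i=1,\dots,4,\ \text{ and } z_n-v\notin cl(U)\}.$$
By Lemma 3.1, $V_{n+1}\in\mathcal N_0^d$. Put $X=\bigcap_n cl(V_n)$ and $x^i=\overline{\lim}_n\,x_n^i$.

Let $w\in X$. For $n\le k$ we have $x_n^i\vee\dots\vee x_k^i\vee V_{k+1}\subseteq V_n$, and so $x_n^i\vee\dots\vee x_k^i\vee w\in cl(V_n)$. Letting $k\to\infty$ and using downward closure, we get $x^i\vee w\in cl(V_n)$. Thus $x^i\vee X\subseteq X$. As $\mathbf 0\in X$, the element $z=x^1\vee\dots\vee x^4=\overline{\lim}\,z_n$ belongs to $X$.

The closed set $\{v:z_n-v\notin U\}$ includes $V_{n+1}$, so it contains $z$. Hence $z_n-z\notin U$ for all $n$. This is impossible, because $z_n-z\to\mathbf 0$. ∎

**Proposition 3.3.** *For every $U\in\mathcal N_0^d$ there is a Maharam submeasure $\mu$ with $\{x:\mu(x)<1\}\subseteq cl(U)$.*

*Proof.* Lemmas 3.1 and 3.2 give $U_n\in\mathcal N_0^d$, with $U_0=U$, whose closures $W_n$ satisfy $W_{n+1}\vee W_{n+1}\subseteq W_n$. We apply the usual metrization argument. Let $\mu(x)$ be the infimum of $1$ and of all finite sums $\sum_j2^{-n_j}$ such that $x\le\bigvee_jx_j$ for some $x_j\in W_{n_j}$. This function is monotone and subadditive. It is a Maharam submeasure because $\mu\le2^{-n}$ on $U_n$.

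Suppose that such a sum is less than $1$. Two elements of $W_n$ can be replaced by their join in $W_{n-1}$ without changing the sum. So we may assume that the $n_j$ are distinct and positive. Then $\bigvee_jx_j\in W_0$, and hence $x\in W_0$. ∎

## 4. Separation axioms

We now pass from downward closed open sets to arbitrary ones.

**Theorem 4.1.** *Let $B$ be a $\sigma$-complete Boolean algebra. For every $\tau_s$-open set $G$,*
$$cl_m(G)=cl(G)=u(u(G)).$$
*Consequently $\tau_s$ and $\tau_m$ have the same regular open sets, and these form a base for $\tau_m$.*

*Proof.* Clearly $u(u(G))\subseteq cl(G)\subseteq cl_m(G)$. By translation it suffices to assume $\mathbf 0\in cl_m(G)$ and prove $\mathbf 0\in u(u(G))$. By Proposition 3.3, $G$ meets $cl(V)$ for each $V\in\mathcal N_0^d$. Since $G$ is open, it meets each $V\in\mathcal N_0^d$.

For $a\in G$ let
$$V_a=\{v:\ a'\le a-v\ \text{for some } a'\in G\}.$$
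This set is downward closed and contains $\mathbf 0$. It is also open. Indeed, let $a'$ witness $v\in V_a$ and let $v_n\to v$. Then $a'-v_n\to a'$, so eventually $a'-v_n\in G$, and this element witnesses $v_n\in V_a$.

We construct, for every $n$, pairwise disjoint elements $a_0^n,\dots,a_n^n$ of $G$. Let $a_0^0\in G$ be arbitrary. Given the $n$th row, choose
$$a_{n+1}^{n+1}\in G\cap\bigcap_{i\le n}V_{a_i^n}.$$
For $i\le n$, then choose $a_i^{n+1}\in G$ below $a_i^n-a_{n+1}^{n+1}$. Each sequence $\langle a_i^n:n\ge i\rangle$ decreases to some $a_i\in u(G)$. The $a_i$ are pairwise disjoint, so $\mathbf 0\in u(u(G))$.

We have shown that a $\tau_s$-open set has the same exterior in both topologies. In particular this exterior is $\tau_m$-open. In any space, the exterior of an open set is regular open, and a regular open set is the exterior of its exterior. So the two topologies have the same regular open sets. These form a base for $\tau_m$ because $\tau_m$ is regular. ∎

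**Theorem 4.2.** *For a $\sigma$-complete Boolean algebra $B$ the following are equivalent:*

(i) *$(B,\tau_s)$ is Hausdorff;*

(ii) *for every $b\ne\mathbf 0$ there is a Maharam submeasure $\mu$ with $\mu(b)>0$;*

(iii) *$B$ embeds in a product of Maharam algebras, with countable joins preserved;*

(iv) *continuous real functions separate the points of $B$.*

*Proof.* Assume (i) and let $b\neq\mathbf 0$. Choose an open $G\ni\mathbf 0$ with $b\notin cl(G)$. By Theorem 4.1, $b\notin cl_m(\{\mathbf 0\})$, which gives (ii). Given (ii), map $B$ into the product of its quotients by the null ideals of Maharam submeasures; this gives (iii). Given (iii), use the functions $x\mapsto\mu(h(x\vartriangle a))$, where $h$ is a coordinate of the embedding and $\mu$ is strictly positive on that factor; this gives (iv). Clearly (iv) implies (i). ∎

**Corollary 4.3.** (i) *Every continuous map of $(B,\tau_s)$ into a regular space is $\tau_m$-continuous. In particular, $\tau_s$ is regular if and only if $\tau_s=\tau_m$.*

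(ii) *Either $B$ carries a nonzero Maharam submeasure, or every nonempty open set is dense.*

*Proof.* (i) Let $f$ be such a map, and let $O$ be a neighborhood of $f(a)$. Choose an open $O'\ni f(a)$ with closure inside $O$. The interior of $cl(f^{-1}O')$ is regular open, hence $\tau_m$-open. It contains $a$ and is mapped into $O$.

(ii) If there is no such submeasure, then $\tau_m$ is indiscrete, and Theorem 4.1 applies. ∎

**Example 4.4.** The two applications of $u$ in Theorem 4.1 are needed. Let $C$ be the Cohen algebra, with algebraically dense set $\{c_i:i\in\omega\}$. In $C\times P(\omega)$ consider the open set
$$G=\{(g,s):\ \text{for some } n\in s,\ g\wedge c_i\ne\mathbf 0\text{ for all } i\le n\}.$$
As $C$ is atomless, $(\mathbf 0,\{n\})\in u(G)$ for every $n$, so $(\mathbf 0,\emptyset)\in cl(G)$. But if $(g_j,s_j)\in G$ and $s_j\to\emptyset$, then $\overline{\lim}\,g_j=\mathbf 1$. Hence $(\mathbf 0,\emptyset)\notin u(G)$.

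## 5. Products of submeasures

Let $\lambda$ be an ordinal. For each $i<\lambda$ let $\nu_i$ be a Maharam submeasure on $P(X_i)$ with $\nu_i(X_i)=1$. Write $X_{ab}=\prod_{a\le i<b}X_i$, and let $\mathcal A_{ab}$ be the algebra of subsets of $X_{ab}$ that depend on finitely many coordinates. For $E\subseteq X_{ab}$ and $s\in X_{ac}$, the section of $E$ at $s$ is $E_s\subseteq X_{cb}$.

**Theorem 5.1.** *There are monotone, countably subadditive functions $\varphi_{ab}:P(X_{ab})\to[0,1]$, for $a<b\le\lambda$, with the following properties.*

(i) *$\varphi_{ab}(\emptyset)=0$, $\varphi_{ab}(X_{ab})=1$ and $\varphi_{a,a+1}=\nu_a$.*

(ii) *The family $\Sigma_{ab}=\{E:\inf_{A\in\mathcal A_{ab}}\varphi_{ab}(E\vartriangle A)=0\}$ is a $\sigma$-algebra, and $\varphi_{ab}$ is a Maharam submeasure on it.*

(iii) *If $a<c<b$ and $\delta>0$, then $\varphi_{ab}(E)\le\varphi_{ac}(\{s:\varphi_{cb}(E_s)>\delta\})+\delta$.*

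(iv) *If $a<c<b$ and $\varphi_{ab}(E)=0$, then $\varphi_{ac}(\{s:\varphi_{cb}(E_s)>0\})=0$.*

(v) *Let $a<i_0<i_1<\dots<b$. For each $s\in X_{ai_n}$ let $H_n(s)\subseteq X_{i_n}$ satisfy $\nu_{i_n}(H_n(s))=1$. Then the set of $z$ with $z_{i_n}\notin H_n(z\restriction i_n)$ for all $n$ is $\varphi_{ab}$-null.*

Covering by thin sets is Roberts's idea [Ro]. Holes that are large for a submeasure, weights that depend on a power of the number of holes, and the removal of one class of thin sets at a time come from [Fa] and [Ta]. The new feature is that the cover may be chosen while the coordinates of a point are being revealed. This yields (iii) and a direct proof of exhaustivity. For other products of submeasures see [Fr].

Define integers by $C_1=1$ and
$$p_k=2^kC_k,\qquad L_k=100p_k^2,\qquad C_{k+1}=20p_kL_kC_k,\qquad A_k=C_kL_k^2.$$
Let $w_k(r)=\max\{2^{-k},A_k/\sqrt r\}$ and $N_k=4^kA_k^2$, so that $w_k(N_k)=2^{-k}$.

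**Definition 5.2.** We define $\varphi_{ab}$ by recursion on $b$. A *node of height $v$*, where $a\le v<b$, is an element $s$ of $X_{av}$. There are two kinds of *traps* at $s$. Below, $z\in X_{ab}$ extends $s$.

- A *simple trap* is a set $A\subseteq X_v$. Its weight is $\nu_v(A)$, and $z$ *avoids* it if $z_v\notin A$.
- A *thin trap of class $k$* has $r\geq1$ *windows* $[c_q,d_q)$, where
$$v\le c_1<d_1\le c_2<\dots\le c_r<d_r<b.$$
For each $q$ and each $t\in X_{ac_q}$ extending $s$, it has a *hole* $H_q(t)\subseteq X_{c_qd_q}$ with $\varphi_{c_qd_q}(H_q(t))>2^{-k}$. Its weight is $w_k(r)$, and $z$ *avoids* it if $z\restriction[c_q,d_q)\in H_q(z\restriction c_q)$ for some $q$.

A *scheme* on $[a,b)$ sets a countable indexed family of traps at each node. The traps *along* $z$ are those set at initial segments of $z$, and $z$ avoids the scheme if it avoids all of them. The *weight* of the scheme is the supremum over $z$ of the total weight of the traps along $z$. A scheme *covers* $E$ if no point of $E$ avoids it. Let $\varphi_{ab}(E)$ be the infimum of the weights of schemes covering $E$.

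The recursion is legitimate because $d_r<b$. The simple trap $X_a$ shows that $\varphi_{ab}\le1$, and merging schemes gives countable subadditivity. There are no thin traps on $[a,a+1)$, so $\varphi_{a,a+1}=\nu_a$. The set in (v) is covered by a single trap of class $k$ with the windows $[i_n,i_n+1)$, $n<N_k$. As $k$ is arbitrary, (v) holds.

**Lemma 5.3.** (a) *$\varphi_{ab}(S\times X_{cb})\le\varphi_{ac}(S)$ for $a<c<b$.*

(b) *Let $a<c_1<\dots<c_N<b$. The set of $z\in E$ such that $\varphi_{c_qb}(E_{z\restriction c_q})\le\delta$ for some $q$ has $\varphi_{ab}$-value at most $\delta$.*

(c) *Statements* (iii) *and* (iv) *hold.*

*Proof.* (a) A scheme on $[a,c)$ is also a scheme on $[a,b)$.

(b) Along $z$, wait for the first such $q$. Then follow a scheme of weight less than $\delta+\varepsilon$ covering $E_{z\restriction c_q}$, where $\varepsilon>0$ is arbitrary.

(c) Statement (iii) follows from (a) and (b). For (iv), cover $E$ by a scheme of weight less than $\varepsilon<1$. Consider a thin trap of height less than $c$, with $r$ windows; necessarily $r\ge2$. Keep only its first $\lfloor r/2\rfloor$ windows if the last of these has right endpoint less than $c$. Otherwise keep only its last $\lfloor r/2\rfloor$ windows, which lie in $[c,b)$. The weight at most doubles.

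The traps of the first kind and the simple traps of height less than $c$ form a scheme on $[a,c)$ of weight at most $2\varepsilon$. If $s$ avoids it, then the traps of the second kind along $s$, together with the traps set at $s$ and above it, give a scheme on $[c,b)$ of weight at most $2\varepsilon$ covering $E_s$. So $\varphi_{ac}(\{s:\varphi_{cb}(E_s)>2\varepsilon\})\le2\varepsilon$ for every $\varepsilon<1$, and (iv) follows. ∎

The main point is that $\varphi_{ab}$ is not zero. Say that a scheme has *level $k$* if its weight is at most $C_k$ and all its thin traps have class at least $k$. A partial function $f$ on nodes, with $f(s)\in X_v$ for $s$ of height $v$, determines a map $\Xi(y)=z$ by
$$z_v=f(y\restriction v)\ \text{ if this is defined},\qquad z_v=y_v\ \text{ otherwise}.$$
Since $z\restriction v$ depends only on $y\restriction v$, the map $\Xi$ also acts on nodes.

**Lemma 5.4.** *For every scheme $\sigma$ of level $k$ on $[a,b)$ there are a scheme $\sigma'$ of level $k+1$ and a partial function $f$ such that the following hold whenever $z=\Xi(y)$.*

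(a) *The simple traps of $\sigma'$ at $y\restriction v$ are those of $\sigma$ at $z\restriction v$. If $f(y\restriction v)$ is defined, it belongs to none of them.*

(b) *$z$ avoids all class $k$ traps of $\sigma$ along $z$.*

(c) *Let $j>k$. If $y$ avoids all class $j$ traps of $\sigma'$ along $y$, then $z$ avoids all class $j$ traps of $\sigma$ along $z$.*

*Proof.* Write $C,p,L$ for $C_k,p_k,L_k$. Put $\rho=20p=2\sqrt L$ and $\beta=2^{-k}/(2\rho)$, so that $C/\beta=40p^2$.

A thin trap of $\sigma$ of class $j$ has $r\ge(A_j/C)^2\ge L^4$ windows. Divide its first $L\lfloor r/L\rfloor$ windows into $L$ consecutive groups of equal size. Each group, with its holes, is a trap of class $j$, which we call a *part* of the original trap. A part has at most $\rho$ times the original weight, and a point that avoids a part avoids the trap. A simple trap is its own only part.

A thin part *lies in* $[m,m')$ if each of its windows $[c,d)$ satisfies $m\le c<d<m'$. A simple trap lies in $[m,m')$ if its height belongs to this interval.

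*Construction of $z$ from $y$.* We copy $y$, except during certain *attempts* to enter a hole of a class $k$ trap. Suppose that $z\restriction m$ is defined and no attempt is in progress. Let $T$ be a class $k$ trap set along $z$ at height at most $m$. A window $[m,m')$ of $T$ is *available* if no attempt on $T$ has yet succeeded and

$(*)$ the traps along $z$ of height at most $m$ that have a part lying in $[m,m')$ have total weight at most $\beta$.

If no window starting at $m$ is available, put $z_m=y_m$. Otherwise select one, say $[m,m')$, and let $H$ be its hole at $z\restriction m$. All selections are made using fixed well-orderings.

Define a scheme $\pi$ on $[m,m')$, reading all holes above the fixed node $z\restriction m$. At the root, $\pi$ sets the first part lying in $[m,m')$ of each trap counted in $(*)$. Now let $t\in X_{mv}$ with $m<v<m'$, and suppose that

$(**)$ the traps of $\sigma$ along $(z\restriction m)^\frown t$ with height in $(m,v]$ have total weight at most $\beta$.

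Then, for each trap of $\sigma$ at $(z\restriction m)^\frown t$, the scheme $\pi$ sets at $t$ its first part lying in $[m,m')$, if there is one. If $(**)$ fails, $\pi$ sets nothing at $t$.

The weight of $\pi$ is at most $2\rho\beta=2^{-k}<\varphi_{mm'}(H)$. So we can choose $x\in H$ avoiding $\pi$. Let $e$ be the least $v\in(m,m')$ for which $(**)$ fails at $x\restriction v$, and let $e=m'$ if there is none. The attempt *occupies* $[m,e)$, and we put $z=x$ on this interval. The attempt *succeeds* if $e=m'$, in which case $z$ avoids $T$. We resume the construction at $e$.

Whether $v$ is occupied, and if so the value $z_v$, depend only on $y\restriction v$. Let $f(y\restriction v)=z_v$ for occupied $v$, and leave $f$ undefined otherwise. A simple trap along $z$ at an occupied height belongs to the corresponding scheme $\pi$, so $z$ avoids it.

At $y\restriction v$ let $\sigma'$ set the simple traps of $\sigma$ at $z\restriction v$, and all parts of the thin traps of class greater than $k$ set there. The holes of these parts are changed to $t\mapsto H_q(\Xi(t))$. The weight of $\sigma'$ is at most $L\rho C=C_{k+1}$, and (a) holds.

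*The number of attempts.* There are at most $2^kC=p$ traps of class $k$ along $z$, so at most $p$ attempts succeed. For a failed attempt, the traps along $z$ with height in $(m,e]$ have total weight greater than $\beta$. These intervals are disjoint, so at most $C/\beta=40p^2$ attempts fail. The occupied intervals therefore have at most $82p^2<L$ endpoints.

*Claim.* If $z$ does not avoid a thin trap along $z$, then this trap has a part whose windows are entirely unoccupied.

Each of the $L$ parts runs from some first left endpoint $c$ to some last right endpoint $d$, and the intervals $(c,d]$ are disjoint. Choose a part for which $(c,d]$ contains no endpoint of an occupied interval. If $c$ is unoccupied, then so is all of $[c,d)$, as required.

Otherwise $c\in[m,e)$ for an attempt with window $[m,m')$. Then $d<e$, so the part lies in $[m,m')$. The trap was set at height at most $c$. Hence $\pi$ sets along $x$ its first part lying in $[m,m')$, and that part ends no later than $d$. Since $x$ avoids $\pi$ and $z=x$ on $[m,e)$, the point $z$ avoids the trap. This contradiction proves the claim.

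Statement (c) follows, because $z$ agrees with $y$ on the windows of an unoccupied part.

For (b), suppose that $z$ does not avoid a class $k$ trap $T$ along $z$. Then no attempt on $T$ succeeds. By the claim, $T$ has at least $L^3$ unoccupied windows, and $(*)$ must fail for each of them. Any trap has parts lying in at most $L$ of these disjoint windows. Summing weights gives $L^3\beta\le LC$, that is, $L^2\le40p^2$. This is false. ∎

**Lemma 5.5.** $\varphi_{ab}(X_{ab})=1$.

*Proof.* Let $\sigma_1$ be a scheme of weight less than $1$. It has level $1$. Repeated use of Lemma 5.4 gives $\sigma_{k+1}=\sigma_k'$ and the corresponding $f_k$ and $\Xi_k$. By recursion on the coordinate $v$ we construct points $y^1,y^2,\dots$ with $y^k=\Xi_k(y^{k+1})$ for all $k$.

Suppose that all $y^k\restriction v$ are defined. By 5.4(a), the simple traps of $\sigma_k$ at $y^k\restriction v$ do not depend on $k$. Their total weight is less than $1$, so some $\xi\in X_v$ belongs to none of them. Put $y^k_v=f_l(y^{l+1}\restriction v)$ for the least $l\ge k$ for which this is defined. If there is no such $l$, put $y_v^k=\xi$. The required identities are preserved.

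By 5.4(a), $y^1$ avoids the simple traps of $\sigma_1$ along it. By 5.4(b), $y^j$ avoids the class $j$ traps of $\sigma_j$ along it. Applying 5.4(c) for $k=j-1,\dots,1$, we see that $y^1$ avoids the class $j$ traps of $\sigma_1$ along it. So $\sigma_1$ does not cover $X_{ab}$. ∎

*Proof of Theorem 5.1.* Only (ii) remains, and it suffices to show that $\varphi_{ab}$ is exhaustive on $\mathcal A_{ab}$. Indeed, by approximation it is then exhaustive on the algebra $\Sigma_{ab}$. So every increasing sequence $E_n$ in $\Sigma_{ab}$ is Cauchy. Countable subadditivity, applied to a fast subsequence, gives $\varphi_{ab}(\bigcup_jE_j\setminus E_n)\to0$. This yields both closure under countable unions and continuity.

We use induction on $b$. Let $E_i\in\mathcal A_{ab}$, $i\in\omega$, be disjoint. The case $b=a+1$ is clear.

Suppose that $b=c+1$ with $c>a$, and let $\delta>0$. The sets $F_i=\{s:\nu_c((E_i)_s)>\delta\}$ belong to $\mathcal A_{ac}$. Each $s$ is in only finitely many of them, because $\nu_c$ is exhaustive. By the induction hypothesis $\varphi_{ac}(F_i)\to0$. By (iii), $\limsup_i\varphi_{ab}(E_i)\le\delta$.

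Suppose that $b$ is a limit ordinal. Fix $k$, and put $\delta=2^{-k}$ and $N=N_k$. We choose $a+1=c_1<\dots<c_{N+1}<b$ as follows. Given $c_q$ and $s\in X_{ac_q}$, let $i(s)$ be the least $i$ with $\varphi_{c_qb}((E_i)_s)>\delta$, if there is one. The sets $\{s:i(s)=i\}$ are disjoint members of $\mathcal A_{ac_q}$. By the induction hypothesis there is an $n_q$ such that
$$S_q=\{s:\ i(s)\text{ exists and } i(s)>n_q\}$$
has $\varphi_{ac_q}(S_q)<\delta/N$. Choose $c_{q+1}>c_q$ so that $E_0,\dots,E_{n_q}$ depend only on coordinates below $c_{q+1}$.

If $i(s)\le n_q$, let $H_q(s)$ be $(E_{i(s)})_s$, regarded as a subset of $X_{c_qc_{q+1}}$. Otherwise let $H_q(s)=X_{c_qc_{q+1}}$. By Lemmas 5.3(a) and 5.5, these are the holes of a thin trap $T$ of class $k$ and weight $\delta$, with windows $[c_q,c_{q+1})$.

Let $i>\max_qn_q$ and $z\in E_i$. There are three possibilities.

- For some $q$, $z\restriction c_q\in S_q$.
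- For some $q$, $i(z\restriction c_q)$ does not exist. Then $\varphi_{c_qb}((E_i)_{z\restriction c_q})\le\delta$.
- For every $q$, $i(z\restriction c_q)\le n_q$. Then $z$ does not avoid $T$, because the $E_j$ are disjoint.

Each possibility defines a subset of $E_i$ of submeasure at most $\delta$. This follows from 5.3(a), from 5.3(b), and from the weight of $T$, respectively. Hence $\varphi_{ab}(E_i)\le3\cdot2^{-k}$ for all large $i$. ∎

## 6. Sequential cardinals

We return to complete algebras and determine how far the countable chain condition can be relaxed.

**Theorem 6.1.** *Let $B$ be a complete Boolean algebra with no antichain of sequential cardinality. There is an $m\in B$ such that $B\restriction m$ is a product of Maharam algebras and every nonempty open subset of $B\restriction-m$ is dense in it. In particular, $(B,\tau_s)$ is Hausdorff if and only if $B$ is a product of Maharam algebras.*

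*Proof.* Take a maximal disjoint family of nonzero $a$ such that $B\restriction a$ is a Maharam algebra, and let $m$ be its join. Let $\mu$ be a Maharam submeasure on $B\restriction-m$, and let $A$ be a maximal disjoint family of nonzero $\mu$-null elements.

The function $Y\mapsto\mu(\bigvee Y)$ is a Maharam submeasure on $P(A)$ vanishing on singletons. As $|A|$ is not sequential, $\mu(\bigvee A)=0$. Below $(-m)-\bigvee A$ the submeasure $\mu$ is strictly positive, so this element is $\mathbf 0$ by the choice of $m$. Thus $\mu=0$. Now apply Corollary 4.3(ii) and Theorem 4.2. ∎

A countable product of Maharam algebras is a Maharam algebra. So for ccc algebras we recover the characterization in [BGJ] and the decomposition in [BJP]. The next theorem shows that the hypothesis on antichains is the best possible.

**Theorem 6.2.** *If $\kappa$ is sequential, there is a nontrivial complete Boolean algebra $B$ such that $(B,\tau_s)$ is Hausdorff, all antichains have size at most $\kappa$, and $B\restriction b$ is not ccc for any $b\ne\mathbf 0$.*

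*Proof.* Let $\nu$ be a Maharam submeasure on $P(\kappa)$ vanishing on singletons, with $\nu(\kappa)=1$. Apply Theorem 5.1 with $\lambda=\omega$, $X_i=\kappa$ and $\nu_i=\nu$. For $s\in\kappa^n$ let $[s]$ be the set of its extensions in $\kappa^\omega$, and let $\psi_s(E)=\varphi_{n\omega}(E_s)$.

Let $\Sigma$ consist of those $E\subseteq\kappa^\omega$ with $E_s\in\Sigma_{n\omega}$ for all $n$ and all $s\in\kappa^n$. This is a $\sigma$-algebra on which each $\psi_s$ is a Maharam submeasure. Let $I$ be their common null ideal and let $B=\Sigma/I$.

The $\psi_s$ separate the points of $B$, so $B$ is Hausdorff. There are $\kappa$ of them, so antichains have size at most $\kappa$. If $\psi_s(E)>0$, then by 5.1(iii) the set of $\alpha$ with $\psi_{s^\frown\alpha}(E)>0$ has positive submeasure, and so is uncountable. The corresponding sets $E\cap[s^\frown\alpha]$ give an uncountable antichain below $E$.

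It remains to prove completeness. We first observe:

$(\dagger)$ If $E^t\in\Sigma$ for all $t\in\kappa^m$, then $E=\bigcup_t(E^t\cap[t])\in\Sigma$. If all $E^t\in I$, then $E\in I$.

Only sections at $s\in\kappa^n$ with $n<m$ need attention. Approximate each $E_t$ within $\delta$ by a set $A_t\in\mathcal A_{m\omega}$ depending on coordinates below some $l(t)$. Since $\varphi_{nm}$ is a Maharam submeasure on $\mathcal A_{nm}=P(X_{nm})$, there is an $l$ such that the set of $t'$ with $l(s^\frown t')>l$ has submeasure less than $\delta$. The sets $A_{s^\frown t'}$ for the remaining $t'$ combine into a member of $\mathcal A_{n\omega}$. By 5.1(iii) it approximates $E_s$ within $2\delta$. The assertion about $I$ also follows from 5.1(iii).

Now let $\mathcal E\subseteq\Sigma$. Each $\psi_s$ is positive on only countably many members of any disjoint family. So there is a countable union $D^s$ of members of $\mathcal E$ with $\psi_s(E\setminus D^s)=0$ for all $E\in\mathcal E$. By $(\dagger)$,
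$$D=\bigcup_{m}\ \bigcup_{s\in\kappa^m}(D^s\cap[s])\in\Sigma,$$
and $D$ is an upper bound of $\mathcal E$ modulo $I$. If $Y$ is another upper bound, then $D^s\setminus Y\in I$ for all $s$. By $(\dagger)$ again, $D\setminus Y\in I$. ∎

Finally we turn to the question of Keisler and Tarski. The first half of the following proof is modelled on Solovay's [So]. The second half uses a phenomenon known for Talagrand's algebra, that the ground model reals become null; see [FV] and [Se].

**Theorem 6.3.** *If $\kappa$ is measurable, there is a Maharam algebra $P$ which forces that $\kappa$ is sequential and that no cardinal $\theta\le\kappa$ is real-valued measurable. In the extension, therefore, the least sequential cardinal is not real-valued measurable.*

*Proof.* For $\alpha<\kappa$ zero or a limit and $n\in\omega$, let $X_{\alpha+n}=\{0,\dots,2^n-1\}$. Let $\nu_{\alpha+n}$ take the value $1$ on every nonempty set. Apply Theorem 5.1 with $\lambda=\kappa$, and let $P$ be $\Sigma_{0\kappa}$ modulo null sets.

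Call the members of the $\sigma$-algebra generated by $\mathcal A_{0\kappa}$ *Baire sets*. Each depends on countably many coordinates. Every element of $P$ has a Baire representative, namely the upper limit of a fast sequence of approximations. A Baire measurable real function $f$ names the real determined by $\|\dot f>q\|=[f>q]$.

*The cardinal $\kappa$ is sequential in the extension.* For a Baire set $E$ and $0<\alpha<\kappa$, put
$$f_E^\alpha(z)=\varphi_{\alpha\kappa}(E_{z\restriction\alpha}).$$
For fixed $z$ and $\alpha$ this is a Maharam submeasure as a function of $E$. For fixed $E$ and $\alpha$ it is Baire measurable in $z$: this is clear for $E\in\mathcal A_{0\kappa}$, and it is preserved under monotone limits. It depends on countably many coordinates, all below $\alpha$.

Fix a normal ultrafilter $\mathcal U$ on $\kappa$. Given a name $\dot Y$ for a subset of $\kappa$, choose Baire sets $E_\alpha$ representing $\|\alpha\in\dot Y\|$. Almost all $\alpha$ have uncountable cofinality. So by normality there is a $\gamma<\kappa$ such that, for almost all $\alpha$, the function $f^\alpha_{E_\alpha}$ depends only on coordinates below $\gamma$. There are fewer than $\kappa$ such functions. Hence there is a single function $f_{\dot Y}$ with
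$$f^\alpha_{E_\alpha}=f_{\dot Y}\qquad\text{for }\mathcal U\text{-almost all }\alpha.$$

Suppose that a Baire set $D$ forces $\dot Y\subseteq\dot Z$, and let $F_\alpha$ represent $\|\alpha\in\dot Z\|$. Then $D\cap(E_\alpha\setminus F_\alpha)$ is null. Take $\alpha$ above the coordinates on which $D$ depends. By 5.1(iv) and 5.3(a), $f^\alpha_{E_\alpha}\le f^\alpha_{F_\alpha}$ almost everywhere on $D$. So $D$ forces $\dot f_{\dot Y}\le\dot f_{\dot Z}$.

It follows that $\mu(\dot Y)=\dot f_{\dot Y}$ defines a monotone function on $P(\kappa)$ in the extension. It is subadditive because each $E\mapsto f_E^\alpha(z)$ is. It vanishes on singletons, and $\mu(\kappa)=1$ by 5.1(i).

To check continuity, let the $\dot Y_n$ be forced to decrease to $\emptyset$. For each $\alpha$ choose representatives $E_\alpha^n$ of $\|\alpha\in\dot Y_n\|$ that decrease to $\emptyset$. By countable completeness of $\mathcal U$, one $\alpha$ satisfies $f_{\dot Y_n}=f^\alpha_{E^n_\alpha}$ for all $n$. These functions tend to $0$ pointwise, so it is forced that $\mu(\dot Y_n)\to0$. Thus $\mu$ witnesses that $\kappa$ is sequential.

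*No $\theta\le\kappa$ is real-valued measurable in the extension.* Give $K=\prod_n\{0,\dots,2^n-1\}$ the product of the uniform measures, and let $z$ be the generic point. We first show that every subset of $K$ of size less than $\kappa$ is null.

Since $P$ is ccc and $\kappa$ is regular, there is a limit $\alpha<\kappa$ such that every member $y$ of the given set has the form $g(z\restriction\alpha)$, with $g$ a Baire function from the ground model. Apply 5.1(v) to the tails of the sequence $\alpha+n$, with the singletons $\{g(s\restriction\alpha)(n)\}$ as holes. It shows that $y(n)=z_{\alpha+n}$ for infinitely many $n$. The set of all $y\in K$ with this property is null, since $\sum2^{-n}<\infty$. In particular $\kappa\le2^{\aleph_0}$.

Suppose now that $\theta\le\kappa$ carries a $\theta$-additive probability measure $m$ on $P(\theta)$ vanishing on singletons. An atom would make $\theta$ measurable, which is impossible as $\theta\le2^{\aleph_0}$. So $m$ is atomless, and some $h:\theta\to K$ carries $m$ to the product measure on the Borel sets. The range of $h$ is not null.

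For each $\xi<\theta$ choose a null $G_\delta$ set $M_\xi\supseteq\{h(\eta):\eta<\xi\}$. Since $K$ has a countable base, the set $\{(\xi,y):y\in M_\xi\}$ is measurable for the product of $P(\theta)$ and the Borel $\sigma$-algebra. Its section at each $\xi$ is null. Its section at each $y$ in the range of $h$ includes a final segment of $\theta$, and so has measure $1$. This contradicts Fubini's theorem. ∎
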